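\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cl}[thm]{Corollary}
\newtheorem{qtn}{Question}
\theoremstyle{definition}
\newtheorem{df}{Definition}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\z}{\mathfrak z}
\newcommand{\n}{\mathfrak n}
\newcommand{\es}{\mathfrak s}
\newcommand{\ka}{\mathfrak k}
\newcommand{\ah}{\mathfrak a}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\spl}{\mathfrak{sp}}
\newcommand{\sel}{\mathfrak{sl}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\BH}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
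\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\sfb}{\mathsf b}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{Complete Hamiltonian flows and the argument shift method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Sadetov, the symmetric algebra of any real Lie algebra contains a Poisson-commutative subalgebra of the largest possible transcendence degree. Bolsinov asked whether the Hamiltonian flows of this subalgebra are complete. We show that the answer is negative in general and determine when it is positive. The problem reduces to the Mishchenko--Fomenko subalgebra attached to a regular element $a$ of a non-compact simple Lie algebra. We prove that its flows are complete if and only if only finitely many conjugates of the highest restricted root space are orthogonal to $a$. This happens for all $a$ in $\so(n,1)$, for $a$ in an invariant convex cone of a Hermitian Lie algebra, for an explicit set of $a$ in $\spl(n,1)$, and in no other case.
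\end{abstract}
\maketitle

\section{Introduction}

Let $\q$ be a finite-dimensional real Lie algebra. The symmetric algebra $S(\q)=\R[\q^*]$ carries the Lie--Poisson bracket, and a Poisson-commutative subalgebra of $S(\q)$ has transcendence degree at most $\sfb(\q)=(\dim\q+\operatorname{ind}\q)/2$. For semisimple $\q$, this bound is attained by the argument shift subalgebras $\cF_a$ of Mishchenko and Fomenko~\cite{MF}. Sadetov~\cite{Sad} proved that it is attained for every $\q$. His construction passes in several steps to a semisimple Lie algebra over a field of rational functions and applies the argument shift there.

Let us say that $F\in S(\q)$ is {\it complete} if all trajectories of its Hamiltonian vector field exist for all real times. This is the hypothesis under which Liouville's theorem describes the regular level sets as tori and cylinders. At the end of his account of Sadetov's theorem, Bolsinov asks whether the functions in Sadetov's subalgebra are complete~\cite[Sect.\,6, Question\,2]{Bol}. In this article, we answer his question.

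The main case is that of a regular element $a$ in a non-compact simple Lie algebra $\g$. Let $\z\subset\g$ be the root space of the highest restricted root. We call $a$ {\it tame} if only finitely many conjugates of $\z$ are orthogonal to $a$. After preparations in Sections~\ref{s:loop} and~\ref{s:hess}, we prove in Section~\ref{s:crit} that all functions in $\cF_a$ are complete if $a$ is tame. Otherwise, some quadratic Hamiltonian in $\cF_a$ has a trajectory $x/(1-s)$, and blow-up occurs for an open set of initial points. In Section~\ref{s:class}, we show that $a$ is tame in exactly three cases:
\begin{enumerate}
\item $\g\simeq\so(n,1)$ and $a$ is arbitrary;
\item $\g$ is Hermitian and $a$ lies in an invariant closed convex cone other than $\g$;
\item $\g\simeq\spl(n,1)$, $n\ge2$, and $a$ satisfies an explicit inequality. For semisimple $a$, it says that $a$ is elliptic and rotates the negative line faster than the positive ones.
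\end{enumerate}
In Section~\ref{s:bol}, we prove that Sadetov's steps neither create nor remove blow-up, which yields a criterion for an arbitrary Lie algebra. For instance, once the denominators are suitably cleared, the answer to Bolsinov's question is always ``yes'' for solvable Lie algebras. It is always ``no'' for $\sel_n(\R)$, $n\ge3$. We do not decide whether every real Lie algebra has some {\it other} family of $\sfb(\q)$ independent commuting complete polynomials, see Section~\ref{s:further}.

For compact $\g$, completeness is obvious. It is also known for some systems of Gelfand--Zeitlin type~\cite{KW,GY}, and the analogous problem for real Toda flows is studied in~\cite{GS}. Blow-up on non-compact real forms of small rank is familiar as the explosive instability of three waves~\cite{KRB}, and trajectories of the form $x/(1-s)$ are a standard obstruction to geodesic completeness~\cite{BM}. The factorisation method that we use is due to Reyman and Semenov-Tian-Shansky~\cite{RS}. We are not aware of an earlier criterion for the completeness of $\cF_a$.

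\smallskip
{\it\bfseries Some notation.} A real semisimple Lie algebra $\g$ is identified with $\g^*$ via the Killing form $\langle\ ,\,\rangle$. Then $G$ is its connected adjoint group, and $G_\C$ is the simply connected group with Lie algebra $\g_\C=\g\otimes\C$. Write $\g^y$ for the centraliser of $y$. An element is {\it regular} if $\dim\g^y$ equals $r=\operatorname{rk}\g_\C$. The Hamiltonian vector field of $F$ is $X_F(x)=[x,\nabla F(x)]$, and time is denoted by $s$.

\section{Argument shift and Birkhoff factorisation}\label{s:loop}

Let $\g$ be semisimple, and let $f_1,\dots,f_r$ be homogeneous generators of $\R[\g]^G$, of degrees $d_1,\dots,d_r$. The gradients $\nabla f_i(y)$ lie in the centre of $\g^y$, and they form a basis of $\g^y$ if $y$ is regular~\cite{Ko}. If $y$ lies in a parabolic subalgebra $\q$, then so does $\nabla f_i(y)$, because $f_i$ is constant on $y+\q^{\sf nil}$.

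For a regular $a\in\g$, write $f_i(a+zx)=f_i(a)+\sum_{k=1}^{d_i}z^kf_{ik}(x)$. The $\sfb=\sfb(\g)$ polynomials $f_{ik}$ Poisson-commute and are algebraically independent~\cite{MF,B92}. They generate $\cF_a$. Setting $f_{ik}=0$ for the other values of $k$, we have
\begin{equation}\label{eq:rec}
\nabla f_i(a+zx)=\sum_k z^{k-1}\nabla f_{ik}(x),\qquad [a,\nabla f_{i,k+1}(x)]+[x,\nabla f_{ik}(x)]=0 .
\end{equation}
For $t=(t_{ik})\in\R^\sfb$, put $F_t=\sum t_{ik}f_{ik}$. Any trajectory of any $F\in\cF_a$ is a trajectory of some $F_t$, since the $f_{ik}$ are constant along it. For $\Phi=a+zx$, set
\[
\xi_t(\Phi)=\sum_{i,k}t_{ik}z^{1-k}\nabla f_i(\Phi).
\]
This is a Laurent polynomial in $z$ that commutes with $\Phi$ and with every $\xi_{t'}(\Phi)$. Split it as $\xi_t=\xi_{\le0}+\xi_{>0}$ according to the powers of $z$. By~\eqref{eq:rec}, $[\Phi,\xi_{\le0}]=zX_{F_t}(x)$. Hence the equation $\dot x=X_{F_t}(x)$ is equivalent to
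\begin{equation}\label{eq:lax}
\dot\Phi=[\xi_{>0}(\Phi),\Phi]=-[\xi_{\le0}(\Phi),\Phi].
\end{equation}

Let $\cL$ be the real Banach Lie group of loops $\gamma:\{|z|=1\}\to G_\C$ that have absolutely convergent Fourier series and satisfy $\gamma(\bar z)=\overline{\gamma(z)}$. Let $\cL_+$ (resp.\ $\cL_-$) be the subgroup of loops extending holomorphically to $|z|<1$ (resp.\ $1<|z|\le\infty$). A loop in the {\it big cell} $\cL_-\cL_+$ is uniquely written as $g_-^{-1}g_+$ with $g_\pm\in\cL_\pm$ and $g_+(0)=1$, and the factors depend smoothly on the loop.

Suppose that $\gamma\in\cL$ is holomorphic on $\C^*$. Let $\cE(\gamma)$ be the vector bundle on $\mathbb P^1$ glued by $\Ad\gamma$ from the trivial bundles with fibre $\g_\C$ over $\C$ and $\mathbb P^1\setminus\{0\}$. By the Birkhoff--Grothendieck theorem~\cite{Gr}, \cite[Ch.\,8]{PS}, one has $\gamma=g_-^{-1}z^\mu g_+$, where $g_+$ and $g_-$ are holomorphic maps of these two charts to $G_\C$ and $\mu$ is a cocharacter of $G_\C$, unique up to conjugacy. Then $\cE(\gamma)$ is the sum of the line bundles $\cO(\alpha(\mu))$, where $\alpha$ runs over the weights of $\g_\C$. The loop $\gamma$ lies in the big cell if and only if $\mu=0$. (In that case, the normalised factors are real by uniqueness.)

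\begin{lm}[cf.~\cite{RS}]\label{lm:fact}
The trajectory of $F_t$ starting at $x$ exists for $0\le s\le1$ if and only if $\gamma_s=\exp(s\,\xi_t(a+zx))$ lies in the big cell for $0\le s\le1$.
\end{lm}
\begin{proof}
Put $\Phi_0=a+zx$. If $\gamma_s=g_-^{-1}g_+$ with $g_+(0)=1$, set $\Phi_s=\Ad(g_+)\Phi_0=\Ad(g_-)\Phi_0$. The two expressions show that $\Phi_s=a+zx(s)$. Differentiating $\gamma_s$ gives $\dot g_+g_+^{-1}-\dot g_-g_-^{-1}=\xi_t(\Phi_s)$. Hence $\dot g_+g_+^{-1}=\xi_{>0}(\Phi_s)$, and~\eqref{eq:lax} holds.

Conversely, given a solution $\Phi_s$, solve the linear equations $\dot g_+=\xi_{>0}(\Phi_s)g_+$ and $\dot g_-=-\xi_{\le0}(\Phi_s)g_-$ in $\cL_\pm$ with initial value $1$. Then $\Ad(g_\pm)\Phi_0=\Phi_s$. Therefore the derivative of $g_-^{-1}g_+$ is $\xi_t(\Phi_0)g_-^{-1}g_+$, and $g_-^{-1}g_+=\gamma_s$.
\end{proof}

\section{Root spaces orthogonal to a regular element}\label{s:hess}

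In Sections~\ref{s:hess}--\ref{s:class}, $\g$ is simple and non-compact. Let $h$ be the coroot of the highest restricted root. The eigenspaces of $\ad h$ give a grading $\g=\bigoplus_{i=-2}^2\g(i)$, and $y_i$ denotes the component of $y$ in $\g(i)$. Here $\z=\g(2)$ is the highest restricted root space, its normaliser is $\p=\g({\ge}0)$, and $\z^\perp=\g({\ge}{-1})$. Every non-zero element of $\g(\pm2)$ belongs to an $\sel_2$-triple in $\g$ with semisimple element $h$. One has $\g(1)=0$ if and only if the restricted root system is of type $A_1$, i.e., $\g\simeq\so(n,1)$.

Let $\cX\simeq G/P$ be the manifold of all $G$-conjugates of $\z$, and set
\[
Z(a)=\{\z'\in\cX\mid \langle a,\z'\rangle=0\}.
\]
We write $\cX_\C$ and $Z_\C(a)$ for the corresponding complex projective varieties.

\begin{df}
A regular element $a\in\g$ is {\it tame} if $Z(a)$ is finite. A regular element of a semisimple Lie algebra is tame if so are its components in all non-compact simple ideals.
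\end{df}

\begin{lm}\label{lm:tame}
If $a$ does not normalise $\z'\in Z(a)$, then $Z(a)$ is a manifold of dimension $\dim\g(1)>0$ near $\z'$. A regular $a$ is tame if and only if it normalises every member of $Z(a)$.
\end{lm}
\begin{proof}
We may assume that $\z'=\z$, so that $a_{-2}=0$ and $a_{-1}\ne0$. In the chart $y\mapsto\exp(y){\cdot}\z$, $y\in\g({<}0)$, the set $Z(a)$ is given by the equation $(e^{-\ad y}a)_{-2}=0$. It suffices to check that $[a_{-1},\g(-1)]=\g(-2)$. If $u\in\z$ is orthogonal to the left-hand side, then $[u,a_{-1}]=0$. But a non-zero $u$ acts injectively on $\g(-1)$ by $\sel_2$-theory. This proves the first claim. The second follows, since a regular element lies in only finitely many parabolic subalgebras.
\end{proof}

To produce a blow-up, we need a member of $Z(a)$ in sufficiently general position. We find it by degenerating $a$ to a principal nilpotent element. The same degeneration is used for a different transversality problem in~\cite[Sect.\,3]{Pa}, and the count of dimensions below is the usual one for Hessenberg varieties, cf.~\cite{Pr}.

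\begin{prop}\label{prop:general}
Suppose that $a$ is regular and not tame. Replacing $a$ with a $G$-conjugate, one can achieve that $a\in\g({\ge}{-1})$ and
\begin{itemize}
\item[\sf (i)] $v_{-2}\ne0$ for some $v\in\g^a$;
\item[\sf (ii)] for some $y\in\p$, the components $(\nabla f_{ik}(y))_{-2}$ span $\g(-2)$.
\end{itemize}
\end{prop}
\begin{proof}
For a regular $a\in\g_\C$ and any $y$, let $L(a,y)$ be the span of all $\nabla f_{ik}(y)$. By~\eqref{eq:rec}, it is the span of all $\nabla f_i(a+zy)$, $z\in\C$. Call $\z'\in Z_\C(a)$ {\it good} if $\g_\C^a\not\perp\z'$ and $L(a,y)^\perp\cap\z'=0$ for some $y$ normalising $\z'$. This is an open condition on $(a,\z')$. Let $Y(a)\subset Z_\C(a)$ be the closed set of points that are not good, and put $D=\dim\g(1)>0$. We claim that
\begin{equation}\label{eq:dim}
\dim Y(a)<D\quad\text{for every regular } a\in\g_\C .
\end{equation}
Granting this, Lemma~\ref{lm:tame} provides a good point in the real set $Z(a)$, and we move it to $\z$. The condition on $y$ is Zariski open, so $y$ can be chosen real. This gives {\sf (i)} and {\sf (ii)}.

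Since $\cX_\C$ is projective, the regular elements violating~\eqref{eq:dim} form a closed subset of the regular set. It is stable under $G_\C$ and under dilations. The closure of $\C^*G_\C{\cdot}a$ contains the principal nilpotent orbit for any regular $a$~\cite{Ko}. So it suffices to prove~\eqref{eq:dim} for one principal nilpotent element.

Choose Cartan and Borel subalgebras with $h\in\mathfrak t\subset\mathfrak b\subset\g_\C({\le}0)$. Let $\n=[\mathfrak b,\mathfrak b]$, let $e\in\n$ be the sum of the simple root vectors, and let $B$ be the Borel subgroup of the adjoint group. The map $B\to\n$, $g\mapsto g^{-1}{\cdot}e$, is smooth and has connected fibres. For $w$ in the Weyl group, the Bruhat cell $C_w=B{\cdot}w\z_\C$ has dimension $\dim(\n\cap w\g_\C({<}0))$. Its point $g{\cdot}w\z_\C$ lies in $Z_\C(e)$ if and only if $g^{-1}{\cdot}e\in\n\cap w\g_\C({\ge}{-1})$. Therefore $Z_\C(e)\cap C_w$ is either empty or irreducible of dimension
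\[
\dim C_w-\dim(\n\cap w\g_\C(-2))=\dim(\n\cap w\g_\C(-1))\le D .
\]
The proof of Lemma~\ref{lm:tame} shows that $\g(-2)=[\g(-1),\g(-1)]$. Hence equality forces $w\g_\C({<}0)\subset\n$, i.e., $C_w$ is the open cell, which contains $\z_\C$.

It remains to see that $\z_\C$ is a good point of $Z_\C(e)$. We have $e_{-2}=0$, because $\g_\C(-2)\subset[\n,\n]$. The ideal $\g_\C(-2)$ of $\n$ meets the centre of $\n$, so $\g_\C^e\not\perp\z_\C$. Finally, take $y\in\mathfrak t$ with $[y,e]=e$. For $z\ne0$, one has $e+zy=\exp(-e/z){\cdot}zy$. Thus $L(e,y)$ is the span of the spaces $\exp(-e/z){\cdot}\mathfrak t$, which is $\sum_j(\ad e)^j\mathfrak t=\mathfrak b\supset\g_\C(-2)$.
\end{proof}

\section{A criterion for completeness}\label{s:crit}

\begin{thm}\label{thm:crit}
Let $a$ be a regular element of a non-compact simple Lie algebra $\g$.
\begin{itemize}
\item[\sf (i)] If $a$ is tame, then every function in $\cF_a$ is complete.
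\item[\sf (ii)] If $a$ is not tame, then some quadratic form in $\cF_a$ has a trajectory $x/(1-s)$ with $x\ne0$.
\item[\sf (iii)] If $a$ is not tame, then there is a non-empty open set $\mathcal U\subset\g$ such that every $x\in\mathcal U$ lies on an incomplete trajectory of some $F_t$.
\end{itemize}
\end{thm}
\begin{proof}
{\sf (i)} Let $\Phi=a+zx$, $\xi=\xi_t(\Phi)$, and $\cE_s=\cE(\exp s\xi)$. By Lemma~\ref{lm:fact}, it suffices to show that $\exp\xi$ lies in the big cell for all $x$ and $t$. Assume that it has type $\mu\ne0$. Let $\cT\subset\cE=\cE_1$ be the sum of the line summands of the largest degree $k$. As $G_\C$ is simply connected, $\mu$ lies in the coroot lattice and is not minuscule. Hence $k\ge2$.

Using the chart $\C$, we regard the fibres $\cT_z$ as subspaces of $\g_\C$. Each of them is conjugate to an extreme eigenspace of $\mu$. So its normaliser is parabolic, and the nilradical of the normaliser kills it. The subbundle $\cT$ is canonical and $\exp\xi$ is a real loop. Therefore $\cT_0$ is the complexification of a subspace $T\subset\g$, whose normaliser $\q$ is a parabolic subalgebra of $\g$.

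Since $\g$ is a simple $\g$-module, the space of invariants of $\q^{\sf nil}$ in $\g$ is a simple $\q$-module. Thus it equals $T$. It contains the invariants of the nilradical of a minimal parabolic subalgebra of $\q$, and these form a conjugate of $\z$. It follows that $T$ is spanned by members of $\cX$.

Because $\Phi$ commutes with $\xi$, it defines a section of $\cE(1)$, with value $a$ at $z=0$. The map $\langle\Phi,\cdot\rangle:\cT\to\cO(1)$ vanishes, since $k\ge2$. Hence $a\perp T$, and Lemma~\ref{lm:tame} gives $[a,T]\subset T$. Now the map $\ad\Phi:\cT\to(\cE/\cT)(1)$ vanishes at $z=0$, so it comes from a map $\cT\to\cE/\cT$. All summands of $\cE/\cT$ have degree less than $k$, so this map is zero. Thus $\Phi(z)$ lies in the parabolic subalgebra normalising $\cT_z$, and then so does $\xi(z)$ for $z\in\C^*$.

Consequently, all the loops $\exp s\xi$ preserve the subspaces $\cT_z$. The restrictions of $\cT$ to the two charts therefore glue to a subbundle of $\cE_s$ for every $s$. By continuity, its degree does not depend on $s$. This degree is positive for $s=1$. But $\cE_0$ is trivial and has no subbundles of positive degree, a contradiction.

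\smallskip
For the other two parts, take $a$, $v$, and $y$ as in Proposition~\ref{prop:general}.

{\sf (ii)} Write $v=\sum c_i\nabla f_i(a)$ and put $F=\sum c_if_{i2}$. Choose $u\in\z$ such that $(u,h,-v_{-2})$ is an $\sel_2$-triple. Then $(\ad u)^2a=0$ and $(\ad u)^2v=2u$. For $x=[u,a]$, we get $a+zx=\exp(zu){\cdot}a$, whence
\[
\sum c_i\nabla f_i(a+zx)=\exp(zu){\cdot}v=v+z[u,v]+z^2u .
\]
By~\eqref{eq:rec}, $X_F(x)=-[a,u]=x$. Here $x\ne0$, because $\g^a$ is commutative and $[u,v]\ne0$. As $X_F$ is quadratic, $x/(1-s)$ is a trajectory.

\smallskip
{\sf (iii)} Consider the map
\[
\cL_-\times\g(-2)\times\cL_+\to\cL,\qquad (g_-,\nu,g_+)\mapsto g_-\,z^{-h}\exp(\nu/z)\,g_+ .
\]
The subspace $\Ad(z^h)\operatorname{Lie}\cL_-+\operatorname{Lie}\cL_+$ consists of the series whose residue has zero component in $\g(-2)$. Hence the differential of our map at $(1,0,1)$ is onto. Its kernel is finite-dimensional, so the map has a smooth local section. We obtain a smooth $\g(-2)$-valued function $\nu$ near $z^{-h}$ such that
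\[
\gamma\in\cL_-z^{-h}\exp(\nu(\gamma)/z)\cL_+,\qquad \nu(z^{-h})=0,\qquad
\tfrac{d}{d\varepsilon}\nu(z^{-h}e^{\varepsilon\eta})\big|_{\varepsilon=0}=(\operatorname{Res}\eta)_{-2}.
\]
If $\nu(\gamma)=0$, then $\gamma$ is not in the big cell. If $\nu(\gamma)\ne0$, then it is. Indeed, include $\nu(\gamma)$ in an $\sel_2$-triple with $h$ and use the identity
\[
\begin{pmatrix}z^{-1}&0\\0&z\end{pmatrix}\begin{pmatrix}1&0\\z^{-1}&1\end{pmatrix}
=\begin{pmatrix}z^{-1}&-1\\1&0\end{pmatrix}\begin{pmatrix}1&z\\0&1\end{pmatrix}.
\]

Put $\Psi=a+zy$ and $\delta_t=z^{-h}\exp\xi_t(\Psi)$. The residue of $\xi_t(\Psi)$ equals $\sum t_{ik}\nabla f_{i,k-1}(y)$, and the missing gradients $\nabla f_{i,d_i}(y)=\nabla f_i(y)$ lie in $\p$. By Proposition~\ref{prop:general}{\sf (ii)}, the map $t\mapsto\nu(\delta_t)$ is a submersion at $0$. Fix a small $t^0$ with $\nu(\delta_{t^0})\ne0$, and write $\delta_{t^0}=g_-^{-1}g_+$ with $g_+(0)=1$. Then
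\[
\Ad(g_+)\Psi=\Ad(g_-)\Ad(z^{-h})\Psi .
\]
The left-hand side has no negative powers of $z$, and its constant term is $a$. The right-hand side has no powers above the first, since $a\in\g({\ge}{-1})$ and $y\in\g({\ge}0)$. So both sides equal $a+zx^0$ for some $x^0\in\g$.

Set $\beta(x,t)=g_-^{-1}\exp(\xi_t(a+zx))\,g_+$. Then $\beta(x^0,t)=\delta_{t^0+t}$. Thus $\nu\circ\beta$ vanishes at $(x^0,-t^0)$ and is a submersion in $t$ there. For every $x$ close to $x^0$, there is therefore a $t$ with $\nu(\beta(x,t))=0$. For this $t$, the loop $\exp\xi_t(a+zx)$ is not in the big cell, and Lemma~\ref{lm:fact} applies.
\end{proof}

For a semisimple Lie algebra, $\cF_a$ is the tensor product of the algebras attached to the simple ideals, and the compact ideals give compact level sets. Hence Theorem~\ref{thm:crit} holds verbatim for all semisimple Lie algebras.

\section{Classification of tame elements}\label{s:class}

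Let us first describe the condition for $\spl(n,1)$. Realise $\spl(p,q)$ on a right vector space $V$ over $\BH$ with a Hermitian form $(\ ,\,)$ that is linear in the second argument. Regard $V$ as a complex space via $\C\subset\BH$. A regular $a$ has one Jordan block for each eigenvalue. Multiplication by $j$ takes the $\lambda$-eigenspace to the $\bar\lambda$-eigenspace, so $a$ has no real eigenvalues.

Suppose that all eigenvalues are imaginary. Let $U$ be the sum of the generalised eigenspaces for the eigenvalues $i\alpha$ with $\alpha>0$. Then $V=U\oplus Uj$. The $j$-part of $(\ ,\,)$ is an invariant complex symplectic form, and it vanishes on $U$. So $U$ is a complex Hermitian space of signature $(p,q)$. On $U$, we have $a=iA$, where $A$ is self-adjoint and has positive eigenvalues. Put $B(u,w)=(u,Aw)$.

\begin{thm}\label{thm:class}
A regular element $a$ of a non-compact simple Lie algebra $\g$ is tame if and only if one of the following holds:
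\begin{itemize}
\item[\sf (a)] $\g\simeq\so(n,1)$, $n\ge2$;
\item[\sf (b)] $\g$ is Hermitian and $a$ lies in a $G$-stable closed convex cone $C\ne\g$;
\item[\sf (c)] $\g\simeq\spl(n,1)$, $n\ge2$, all eigenvalues of $a$ are imaginary, and $B(u,u)\le0$ for all $u\in U$ with $(u,u)=0$.
\end{itemize}
\end{thm}

By~\cite{Vi}, a $G$-stable closed convex cone other than $0$ and $\g$ exists if and only if $\g$ is Hermitian. Such a cone spans $\g$, so it contains regular elements. For a semisimple $a$ in case {\sf (c)}, we have $A=\operatorname{diag}(\alpha_0,\dots,\alpha_n)$, where $\alpha_0$ belongs to the negative line. The inequality then means that $\alpha_0>\alpha_k$ for all $k\ge1$.

We shall use the following observation twice.

\begin{lm}\label{lm:cover}
Let $\mathfrak u\ne\g$ be a subspace such that every $G$-conjugate of $\mathfrak u$ contains a member of $Z(a)$. Then $Z(a)$ is infinite.
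\end{lm}
\begin{proof}
Otherwise, $G$ is a finite union of the closed analytic sets $\{g\mid\z'\subset g{\cdot}\mathfrak u\}$, $\z'\in Z(a)$. One of them is all of $G$, and then $\mathfrak u$ contains a non-zero ideal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
If $\g(1)=0$, then $\z^\perp=\p$, and $a$ is tame by Lemma~\ref{lm:tame}. Assume from now on that $\g(1)\ne0$. The tables of restricted root multiplicities~\cite[Ch.\,X]{He} show that $\dim\z=1$ unless $\g$ is complex of rank $\ge2$ or one of
\[
\sel_n(\BH)\ (n\ge3),\qquad E_{6(-26)},\qquad \spl(p,q)\ (p+q\ge3),\qquad F_{4(-20)} .
\]
None of these exceptions is Hermitian.

\smallskip
{\bf 1.} {\it Let $\dim\z=1$.} Take $0\ne u\in\z$ and consider the function $\ell=\langle a,\cdot\rangle$ on $G{\cdot}u$. The rays in $G{\cdot}u$ form a connected manifold of dimension $\ge2$. So if $Z(a)$ is finite, then $\ell$ does not change sign. Conversely, if $\ell$ does not change sign, then each zero $u'$ of $\ell$ is a critical point. This means that $[a,u']=0$, and $a$ is tame.

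If $\ell$ does not change sign, then $a$ lies in the cone dual to $G{\cdot}u$ or to $-G{\cdot}u$, and {\sf (b)} holds. Conversely, let $a\in C\ne\g$. The dual cone of $C$ is non-zero and $G$-stable, so it contains some $y$ with $y_2\ne0$. It then contains $y_2=\lim_{s\to+\infty}e^{-2s}\exp(sh){\cdot}y$. Hence $\ell$ does not change sign.

\smallskip
{\bf 2.} {\it Let $\g$ be complex.} Then $Z(a)$ is a hyperplane section of a complex projective variety of dimension $\ge2$. It is infinite.

\smallskip
{\bf 3.} {\it Let $\g=\sel_n(\BH)$ or $E_{6(-26)}$.} The restricted root system is $A_k$ with $k\ge2$. Its roots are $\varepsilon_i-\varepsilon_j$, and all root spaces $\g_{ij}$ belong to $\cX$. Let $\mathfrak u=\bigoplus_{j>1}\g_{1j}$, and let $a'$ be any conjugate of $a$, with component $a'_{21}$ in $\g_{21}$. If $a'_{21}=0$, then $a'\perp\g_{12}$. Otherwise, $\ad a'_{21}:\g_{32}\to\g_{31}$ is bijective by $\sel_2$-theory. Then a suitable element of $\exp\g_{32}$ kills the $\g_{31}$-component of $a'$, and this element normalises $\mathfrak u$. In both cases, $\mathfrak u$ contains a member of $Z(a')$. By Lemma~\ref{lm:cover}, $a$ is not tame.

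\smallskip
{\bf 4.} {\it Let $\g=\spl(p,q)$.} The members of $\cX$ correspond to the isotropic lines $v\BH\subset V$. Namely, $\z_v$ consists of the maps $w\mapsto v\kappa(v,w)$ with $\kappa\in\operatorname{Im}\BH$. One has $a\perp\z_v$ if and only if $(v,av)=0$. A skew-Hermitian form on $\BH^2$ always has an isotropic vector. So if $p,q\ge2$, then every isotropic plane contains a line from $Z(a)$, and $a$ is not tame by Lemma~\ref{lm:cover}.

Now let $\g=\spl(n,1)$, $n\ge2$. Suppose that $av=v\lambda$ with $v\ne0$ and $\operatorname{Re}\lambda\ne0$. Then $v$ is isotropic, and $a$ acts on $\z_v$ by the invertible map $\kappa\mapsto\lambda\kappa+\kappa\bar\lambda$. We may assume that $\z_v=\z$, so that $a\in\p$. For every $y_1\in\g(1)$, there is then a $y_2\in\g(2)$ such that $(e^{-\ad(y_1+y_2)}a)_2=0$. This gives infinitely many members $\exp(y_1+y_2){\cdot}\g(-2)$ of $Z(a)$.

It remains to treat imaginary eigenvalues. For $v=u+wj$ with $u,w\in U$, the equations $(v,v)=(v,av)=0$ read
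\begin{equation}\label{eq:sp}
(u,u)+(w,w)=0,\qquad B(u,u)=B(w,w),\qquad B(u,w)=0 .
\end{equation}
The operators $c_1+c_2A^{\pm1}$ are invertible for $c_1,c_2\ge0$, not both zero. So all the corresponding Hermitian forms, including $B$, have signature $(n,1)$.

Assume that {\sf (c)} holds, and let $v\ne0$ satisfy~\eqref{eq:sp}. Passing from $v$ to $vj$ changes the sign of $(u,u)$. Multiplying $v$ by a unit quaternion, we may thus assume that $(u,u)=(w,w)=0$. Then $B(u,u)=B(w,w)\le0$. Since $B$ has signature $(n,1)$, both values are zero and $u,w$ are proportional. Hence $v\BH=u'\BH$, where $u'\in U$ is a point at which $B$ attains its maximum on the isotropic cone. By the Lagrange multiplier rule, $Au'\in\R u'$. Thus $a$ normalises $\z_v$, and $a$ is tame.

Assume now that $B(u_0,u_0)>0$ for some isotropic $u_0\in U$. For a $B$-positive plane $\Pi\subset U$ with a $B$-orthonormal basis $u,w$, set $\tau(\Pi)=(u,u)+(w,w)$. Each zero of $\tau$ gives a solution of~\eqref{eq:sp}, and different planes give different lines $v\BH$. The $B$-positive planes form a connected manifold of dimension $\ge2$. So it suffices to show that $\tau$ takes both signs.

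The joint range of two Hermitian forms is a convex cone (Toeplitz--Hausdorff). Hence two such forms have a common negative vector, unless some non-trivial non-negative combination of them is positive semidefinite. In particular, $(\ ,\,)$ and $(\cdot,A^{-1}\cdot)$ have a common negative vector $u_*$. The hyperplane $u_*^\perp$ is the $B$-orthogonal complement of the $B$-negative vector $A^{-1}u_*$. So it is positive for both $(\ ,\,)$ and $B$, and $\tau>0$ on the planes in it.

Likewise, the connected set $\{u\mid (u,u)<0\}$ contains a $B$-negative vector. It also contains $B$-positive vectors close to $u_0$, and therefore a vector $u_1$ with $B(u_1,u_1)=0$. As $n\ge2$, there is a $w$ with $B(w,w)=1$ and $B(u_1,w)=0$. Let $u$ tend to $u_1$ through $B$-positive vectors that are $B$-orthogonal to $w$. On the planes spanned by $u$ and $w$, we get $\tau=(u,u)/B(u,u)+(w,w)\to-\infty$. Thus $a$ is not tame.

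\smallskip
{\bf 5.} {\it Let $\g=F_{4(-20)}$.} Take a Cartan decomposition $\g=\ka\oplus\mathfrak m$ with $h\in\mathfrak m$. Here $K=Spin_9$ and $\mathfrak m$ is the spin module. By~\cite[Theorem\,3.4]{Pa}, a regular orbit of a complex simple group projects onto a dense subset of $\h^*$, for the Lie algebra $\h$ of any proper connected algebraic subgroup. Since $G{\cdot}a$ is Zariski dense in $G_\C{\cdot}a$, we may assume that the component $a_\ka$ is regular in $\ka$. Thus
\[
a_\ka=\sum_{j=1}^4\alpha_j\,e_{2j-1}\wedge e_{2j},\qquad \alpha_1>\alpha_2>\alpha_3>\alpha_4>0,
\]
in an orthonormal basis $e_1,\dots,e_9$ of $\R^9$.

The subalgebra $\h=\g(-2)\oplus\g(0)\oplus\g(2)$ is isomorphic to $\so(8,1)$. Its $K$-conjugates $\h_u$ are indexed by $u\in K/Spin_8=S^8$. Here $\h_u\cap\ka=\so(u^\perp)$, and $\h_u\cap\mathfrak m\simeq\R^8$ is a half-spin module of $\so(u^\perp)$. Let $\varphi(u)$ be the Pfaffian, on this module, of the projection of $a_\ka$ to $\so(u^\perp)$.

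Suppose that $\varphi(u)=0$. The kernel of this projection in $\R^8$ has dimension $\ge2$. So the projection $a'$ of $a$ to $\h_u\simeq\so(8,1)$ kills a non-zero vector of $\R^8\subset\R^{8,1}$, i.e., $a'\in\so(7,1)$. Every vector field on $S^6$ has a zero, so $a'$ fixes an isotropic line. Hence $a'$, and therefore $a$, is orthogonal to a conjugate $\z'\subset\h_u$ of $\z$. Together with its image under the Cartan involution, $\z'$ generates $\h_u$. So $\z'$ determines $\pm u$, and it suffices to show that $\varphi$ changes sign.

For $u=e_9\cos\phi+e_1\sin\phi$, the projection of $a_\ka$ has parameters $(\alpha_1\cos\phi,\alpha_2,\alpha_3,\alpha_4)$. Up to a non-zero constant,
\[
\varphi(u)=(c+\alpha_2+\alpha_3+\alpha_4)(c+\alpha_2-\alpha_3-\alpha_4)(c-\alpha_2+\alpha_3-\alpha_4)(c-\alpha_2-\alpha_3+\alpha_4),
\]
where $c=\pm\alpha_1\cos\phi$ and the sign is fixed. This polynomial in $c$ has the simple root $\alpha_2-\alpha_3+\alpha_4\in(0,\alpha_1)$. Thus $\varphi$ changes sign, and $a$ is not tame.
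\end{proof}

\section{On a question of Bolsinov}\label{s:bol}

Now $\g$ is an arbitrary real Lie algebra. We recall Sadetov's construction~\cite{Sad,Bol,VY}, with the distinguished central element set equal to $1$. Let $\q$ be a Lie algebra over a field $\Bbbk\supset\R$, with a non-zero central element $c$. Let $\cP(\q)=S(\q)/(c-1)$ be the Poisson algebra of the hyperplane $\q_1^*=\{\xi\mid\xi(c)=1\}$. One starts with $\q=\g\oplus\R c$. If the radical of $\q$ is larger than $\Bbbk c$, then one of the following steps applies. It produces a smaller Lie algebra $\q'$ over a purely transcendental extension $\Bbbk'$.

\begin{itemize}
\item[(I)] {\it $\q$ has a commutative ideal $\ah\supsetneq\Bbbk c$.} For $\alpha\in\ah_1^*$, let $\q^\alpha$ be its stabiliser in $\q$, and put $\q'_\alpha=\q^\alpha/\ker\alpha$. Then $\Bbbk'=\Bbbk(\ah^*_1)$, and $\q'$ is the generic member of this family. Set $\rho(\xi)=(\alpha,\xi|_{\q^\alpha})$, where $\alpha=\xi|_\ah$.
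\item[(II)] {\it $\q$ has a Heisenberg ideal $V\oplus\Bbbk c$.} The normaliser $\tilde\q$ of $V$ is a complement to $V$. Subtracting from each $y\in\tilde\q$ the quadratic Hamiltonian of $\ad y|_V$ gives a Poisson isomorphism $\q_1^*\simeq V^*\times\tilde\q_1^*$. Choose a Lagrangian subspace $\Lambda\subset V$, and put $\Bbbk'=\Bbbk(\Lambda^*)$ and $\q'=\tilde\q\otimes\Bbbk'$. Let $\rho$ be the projection to $\Lambda^*\times\tilde\q_1^*$.
\end{itemize}
In both cases, $\rho^*$ embeds $\cP(\q')$ into the localisation of $\cP(\q)$ at the non-zero polynomials in $\ah$ or $\Lambda$, and it preserves the brackets. The process ends with a Lie algebra $\es\oplus\mathbb Kc$, where $\mathbb K=\R(b_1,\dots,b_l)\subset\R(\g^*)$ and $\es$ is semisimple (possibly zero). Choose a regular $a\in\es$ and regard the $\mathbb K$-algebra $\cF_a$ as a subalgebra of $\R(\g^*)$. Then
\[
\cA=\cF_a\cap S(\g)
\]
is Poisson-commutative and has transcendence degree $\sfb(\g)$. We call it a {\it Sadetov subalgebra}. If $\g$ is semisimple, then $\cA=\cF_a$.

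All the data specialise over a principal Zariski open set $\Omega\subset\R^l$. This gives real semisimple Lie algebras $\es_b$ with regular elements $a_b$, $b\in\Omega$. Each step discards affine coordinates only. So, after shrinking $\Omega$, there is a non-zero $d\in\mathbb K\cap S(\g)$ such that
\[
M:=\{\xi\in\g^*\mid d(\xi)\ne0\}\simeq\Omega\times\R^{\dim\es}\times\R^k ,
\]
and the composite of the maps $\rho$ is the projection $\rho:M\to\bigsqcup_{b\in\Omega}\es_b$. The $f_{ik}$ lie in $S(\g)[1/d]$ and remain algebraically independent on every $\es_b$. Hence each $F\in\cA$ descends to a family of functions $F_b\in\cF_{a_b}$.

\begin{lm}\label{lm:lift}
Let $F\in\cA$, $\xi\in M$, and $\rho(\xi)\in\es_b$. The trajectory of $F$ through $\xi$ projects to the trajectory of $F_b$ through $\rho(\xi)$, and they have the same interval of existence.
\end{lm}
\begin{proof}
The parameters introduced in earlier steps are constant along the flows. So it suffices to consider one step, for a real Lie algebra $\q$ and a function $F=F'\circ\rho$.

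In case (II), the component in $\Lambda^*$ is constant, and the component in $\tilde\q_1^*$ follows the flow of $F'$. The remaining coordinates on $V^*$ are integrals of continuous functions along that trajectory.

In case (I), choose a basis $\psi_j(\alpha)$ of $\q^\alpha$ that depends regularly on $\alpha$. Write $F(\xi)=F'(\alpha,y_1,y_2,\dots)$ with $y_j=\xi(\psi_j(\alpha))$. Then
\[
d_\xi F=\sum_j\frac{\partial F'}{\partial y_j}\,\psi_j(\alpha)+\eta ,
\]
where $\eta\in\ah$ comes from differentiating in $\alpha$. It is an affine function of $\xi$ whose coefficients depend only on $\rho(\xi)$. Since $d_\xi F\in\q^\alpha$, the point $\alpha$ is constant along the flow. The functional $\ad^*(\eta)\xi$ depends only on $\alpha$ and $\eta$, and it vanishes on $\q^\alpha$. Hence $\rho(\xi)$ follows the flow of $F'$. Once $\rho(\xi)$ is known as a function of time, the equation for $\xi$ is an inhomogeneous linear equation with continuous coefficients. Its solutions exist on the whole interval.
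\end{proof}

The construction determines the generators of $\cA$ only up to the factors used to clear denominators. The following answer does not depend on these factors.

\begin{thm}\label{thm:bol}
For a Sadetov subalgebra $\cA\subset S(\g)$, the following conditions are equivalent:
\begin{itemize}
\item[\sf (i)] $\cA$ contains $\sfb(\g)$ algebraically independent complete functions;
\item[\sf (ii)] for some non-zero $d\in\cA$, all functions in $\R+d^2\cA$ are complete;
\item[\sf (iii)] for all $b$ in a non-empty Zariski open subset of $\Omega$, the element $a_b\in\es_b$ is tame, i.e., its component in each non-compact simple ideal is as in Theorem~\ref{thm:class}.
\end{itemize}
\end{thm}
\begin{proof}
{\sf (iii)}$\Rightarrow${\sf (ii)}. Shrink $\Omega$ so that all $a_b$ are tame, and take $d$ as above. Let $F\in\cA$. By Theorem~\ref{thm:crit}{\sf (i)} and Lemma~\ref{lm:lift}, the trajectories of $d^2F$ through the points of $M$ are complete. Outside $M$, the Hamiltonian field of $d^2F$ vanishes.

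{\sf (ii)}$\Rightarrow${\sf (i)} is clear, because $\R+d^2\cA$ and $\cA$ have the same field of fractions.

{\sf (i)}$\Rightarrow${\sf (iii)}. Let $F_1,\dots,F_{\sfb}\in\cA$ be independent and complete. Assume that the points $b$ with non-tame $a_b$ are Zariski dense. For such $b$, let $\mathcal U_b\subset\es_b$ be the open set of Theorem~\ref{thm:crit}{\sf (iii)}. The union of the sets $\rho^{-1}(\mathcal U_b)$ is Zariski dense in $\g^*$. So it contains a point $\xi$ at which the $dF_j$ are linearly independent. By Lemma~\ref{lm:lift}, some $F\in\cA$ has an incomplete trajectory through $\xi$: take a suitable combination of the $f_{ik}$, multiplied by a power of $d$.

Since $F$ is algebraic over $\R(F_1,\dots,F_\sfb)$, we have $X_F(\xi)=\sum c_jX_{F_j}(\xi)$ with $c_j\in\R$. The flows of the $F_j$ define an action of $\R^\sfb$ that preserves $X_F$ and all $X_{F_j}$. Hence $X_F=\sum c_jX_{F_j}$ on the whole orbit of $\xi$. Then the trajectory of $F$ through $\xi$ is complete, a contradiction.
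\end{proof}

\begin{cl}\label{cor:bol}
\leavevmode
\begin{itemize}
\item[\sf (1)] Suppose that each simple ideal of a Levi subalgebra of $\g$ is compact or isomorphic to some $\so(n,1)$. Then every Sadetov subalgebra satisfies the conditions of Theorem~\ref{thm:bol}. This applies, in particular, to all solvable Lie algebras.
\item[\sf (2)] Suppose that $\g$ is simple, non-compact, non-Hermitian, and not isomorphic to $\so(n,1)$ or $\spl(n,1)$. Then no Sadetov subalgebra satisfies them. This applies, in particular, to $\sel_n(\R)$, $n\ge3$.
\end{itemize}
\end{cl}
\begin{proof}
{\sf (1)} Each $\es_b$ is a subquotient of $\g\oplus\R c$. So a non-compact simple ideal $\es'$ of $\es_b$ embeds in some $\so(n,1)$. A non-zero hyperbolic element of $\so(n,1)$ has only three eigenvalues in the adjoint representation. Therefore $\es'(1)=0$, and all regular elements of $\es'$ are tame.

{\sf (2)} Here $\cA=\cF_a$, and Theorem~\ref{thm:class} shows that $a$ is not tame.
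\end{proof}

\section{Further perspectives}\label{s:further}

For a semisimple $\g$, the blow-up can be avoided by giving up the argument shift. Let $\g=\ka\oplus\mathfrak m$ be a Cartan decomposition. The bi-homogeneous components of the $f_i$, together with an argument shift subalgebra of $S(\ka)$, generate a Poisson-commutative algebra of transcendence degree $\sfb(\g)$, see~\cite{PY}. This algebra contains a positive definite quadratic form, so all its functions are complete.

This does not immediately repair Sadetov's construction, since the Cartan involutions of the algebras $\es_b$ need not depend rationally on $b$. The following remains open.

\begin{qtn}
Does every real Lie algebra $\g$ admit $\sfb(\g)$ algebraically independent, Poisson-commuting, complete polynomials?
\end{qtn}

\end{document}
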